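\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\eq}{eq}
\DeclareMathOperator{\bor}{bor}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\setlist[enumerate]{label=\roman*),leftmargin=2em,itemsep=1mm}

\title{Equilateral sets and Borsuk's problem for the tropical norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
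The largest size of an equilateral set, and the number of parts needed to decrease the diameter of any bounded set, are two classical invariants of a normed space whose exact values are seldom known. We determine both, in every dimension $n$, for the tropical norm, which is also the norm of Hilbert's geometry on a simplex. They are equal to $\binom{n+1}{\lfloor (n+1)/2\rfloor}$. This proves a conjecture of Rosenmann and solves Borsuk's problem for this norm. For $n\geq 3$, the largest equilateral sets are the vertex sets of the middle hypersimplices, up to translation and scaling. The proofs attach a preorder on the coordinates to each point of a bounded set, in such a way that the two ends of a diameter have incomparable sets of maximal elements. The same preorders yield the Boltyanski--Gohberg bound $2^n$ for the Lipschitz norms of chordal graphs and of ultrametrics. We finally give applications to the ranges of tropical kernels, to polyhedral Hilbert geometries, and to the illumination of polytropes.
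\end{abstract}

\maketitle

\section{Introduction}

\noindent\textbf{Context.}
A subset of a metric space $E$ is \emph{equilateral} if all the distances between its distinct points are equal. The \emph{equilateral dimension} $\eq(E)$ is the largest size of such a set. The \emph{Borsuk number} $\bor(E)$ is the least $k$ such that every bounded subset of positive diameter is a union of $k$ sets of smaller diameter. An equilateral set has to be split into singletons, so
\begin{equation}\label{eq:trivial}
\eq(E)\leq \bor(E).
\end{equation}
The gap can be large. In the Euclidean space of dimension $n$, the first number is $n+1$, and \citet{borsuk} asked whether the second one is $n+1$ too, but it grows faster than any polynomial \citep{kahnkalai}. For general normed spaces of dimension $n$, \citet{boltgohberg} conjectured that $\bor(E)\leq 2^n$, the value taken by the sup-norm.

We are interested in the \emph{tropical norm}
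\begin{equation}\label{eq:norm}
\|x\|=\max_{1\le i\le N} x_i-\min_{1\le i\le N} x_i ,\qquad N=n+1,
\end{equation}
on the quotient $\TP^n$ of $\R^N$ by the constant vectors. This is the additive form of Hilbert's projective metric. It is the usual distance of tropical convexity \citep{cgq} and of nonlinear Perron--Frobenius theory \citep{lemmensnussbaum}. Its unit ball is the projection of a cube along a main diagonal, that is, the Voronoi cell of the root lattice $A_n$. The indicator vectors of the subsets of size $\lfloor N/2\rfloor$ form an equilateral set with
\[
\beta_N:=\binom{N}{\lfloor N/2\rfloor}
\]
points, and \citet{rosenmann} conjectured that no larger one exists.

\medskip
\noindent\textbf{Main results.}
The upper bound valid for all norms is the following one.

\begin{Theorem}[\citet{petty}]\label{thm:petty}
An equilateral set in a normed space of dimension $n$ has at most $2^n$ points. Equality holds only if the unit ball is a parallelotope and the set consists of the vertices of a ball.
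\end{Theorem}

We prove its counterpart for the tropical norm, in which the cube is replaced by its middle layer. We write $\one_S$ for the indicator vector of a set $S$.

\begin{Theorem}[Tropical Petty--Borsuk theorem]\label{thm:main}
Let $n\geq 1$ and $N=n+1$.
\begin{enumerate}
\item\label{it:value} We have $\eq(\TP^n)=\bor(\TP^n)=\beta_N$.
\item\label{it:extremal} If $n\geq 3$, the equilateral subsets of $\TP^n$ with $\beta_N$ points are exactly the sets
\[
\{z+\lambda\one_S \mid S\subset\{1,\dots,N\},\ |S|=k\},
\]
where $z\in\TP^n$, $\lambda>0$ and $k\in\{\lfloor N/2\rfloor,\lceil N/2\rceil\}$.
\end{enumerate}
\end{Theorem}

Since $\beta_N\sim 2^n\sqrt{8/(\pi n)}$, the bound of Theorem~\ref{thm:petty} is too large here by a factor of order $\sqrt n$. For the sup-norm, a set of diameter $D$ lies in a ball of radius $D/2$, and one labels each point by comparing it with the center. The difficulty in the tropical case is that such a center need not exist (Remark~\ref{rmk:center}). We use instead the matrix of the extreme coordinate differences of the set. The entries of this matrix attained at a point define a preorder on the coordinates, and we label the point by the maximal elements of this preorder. The two constructions are compared in Table~\ref{tab:dictionary}.

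These preorders are also useful without the symmetry of the tropical norm. In Theorem~\ref{thm:chordal} we prove the Boltyanski--Gohberg conjecture for the weighted versions of \eqref{eq:norm} whose weights have an elimination ordering. They include the Lipschitz norms of connected chordal graphs and of ultrametric spaces. In Section~\ref{sec:applications} we extend the bound $\beta_N$ to every tropical span of $N$ functions and to the Hilbert geometry of every polytope with $N$ facets. We also show that $\beta_N$ directions illuminate a generic polytrope.

\medskip
\noindent\textbf{Related work.}
\citet{rosenmann} established his conjecture in dimensions $2$ and $3$, and for equilateral sets lying on a sphere whose radius is half their diameter. He reports that these results had appeared earlier, in a different language, in the work of Swanepoel, who used this norm in the study of Steiner trees \citep{swanepoel}. For Borsuk numbers, the covering estimates of \citet{rogerszong} give $O(2^n n\log n)$ for an arbitrary norm.

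The earlier argument closest to ours is due to \citet{lemmensscheutzow}. They proved that the periodic orbits of order-preserving and additively homogeneous self-maps of $\R^N$ have at most $\beta_N$ points. The idea of encoding a configuration by an antichain, through the extreme values of its coordinate differences, is theirs. In our setting there is no map acting on the set, and the encoding has to apply to the diameters of an arbitrary bounded set.

The polytopes defined by bounds on coordinate differences are known as alcoved polytopes \citep{lampostnikov} or polytropes \citep{joswigkulas}. The idempotent kernel of a general set of functions, and the hull that it defines, are described by \citet[Section~6]{aubingaubert}, with the opposite sign convention. We need only the finite-dimensional case, and we include its short proof.

\medskip
Section~\ref{sec:prelim} collects the facts that we use on antichains and kernels. Section~\ref{sec:peaks} introduces the labels and computes the two invariants, and Section~\ref{sec:rigidity} describes the extremal sets. Weighted norms are treated in Section~\ref{sec:weighted}, and the applications in Section~\ref{sec:applications}.

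\section{Preliminaries on antichains and tropical kernels}\label{sec:prelim}

\noindent\textbf{Notations:}
We fix $N=n+1\geq 2$ and set $[N]=\{1,\dots,N\}$. A point of $\TP^n$ is denoted by any of its representatives $x\in\R^N$. The differences $x_i-x_j$ do not depend on this choice. A \emph{weight} assigns a value $w(i,j)=w(j,i)\in(0,+\infty]$ to each pair of distinct indices, in such a way that the pairs of finite weight form a connected graph on $[N]$. It defines the norm
\[
\|x\|_w=\max_{i\neq j}\frac{x_i-x_j}{w(i,j)}
\]
on $\TP^n$, with the convention $t/{+\infty}=0$. The corresponding diameter is denoted by $\diam_w$. The weight $w\equiv1$ gives \eqref{eq:norm}, and we then omit the subscript.

A family of subsets of $[N]$ is a \emph{chain} if any two of its members are comparable for inclusion, and an \emph{antichain} if no two distinct members are. We use the following classical results.

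\begin{Proposition}[\citet{debruijn,sperner}]\label{prop:sperner}
\leavevmode
\begin{enumerate}
\item\label{it:chains} The family of all subsets of $[N]$ can be partitioned into $\beta_N$ chains.
\item\label{it:sperner} An antichain with $\beta_N$ members consists of all the subsets of size $k$, for some $k\in\{\lfloor N/2\rfloor,\lceil N/2\rceil\}$.
\end{enumerate}
\end{Proposition}

\begin{Definition}\label{def:kernel}
An \emph{idempotent kernel} is a map $c:[N]\times[N]\to\R$ such that $c(i,i)=0$ and $c(i,k)\leq c(i,j)+c(j,k)$ for all $i,j,k$. Its \emph{polytrope} is the polytope
\[
P(c)=\{x\in\TP^n\mid x_i-x_j\leq c(i,j)\ \text{ for all } i,j\in[N]\}.
\]
The \emph{kernel} of a nonempty bounded set $X\subset\TP^n$ is $c_X(i,j)=\sup_{x\in X}(x_i-x_j)$.
\end{Definition}

The first two assertions of the next lemma are special cases of \citet[Propositions~6.1 and~6.2]{aubingaubert}.

\begin{Lemma}\label{lem:hull}
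Let $X\subset\TP^n$ be nonempty and bounded, and let $c=c_X$. Then $c$ is an idempotent kernel, $X\subset P(c)$, and for every weight $w$,
\begin{equation}\label{eq:diam}
\diam_w X=\diam_w P(c)=\max_{i\neq j}\frac{c(i,j)+c(j,i)}{w(i,j)} .
\end{equation}
\end{Lemma}
\begin{proof}
The triangle inequality for $c$ follows from $x_i-x_k=(x_i-x_j)+(x_j-x_k)$, and the inclusion is clear. For all $i,j$, the supremum of $(y-x)_i-(y-x)_j$ over $x,y\in X$ is $c(i,j)+c(j,i)$. This gives the formula for $\diam_w X$. The kernel of $P(c)$ is at most $c$ by definition, and at least $c$ because $X\subset P(c)$. Hence the same formula holds for $P(c)$.
\end{proof}

Borsuk's problem thus only has to be solved for polytropes. For a polytope, it is well known to be a coloring problem.

\begin{Lemma}\label{lem:coloring}
Let $P$ be a polytope of diameter $D>0$ in a normed space. Suppose that its vertices are colored with $k$ colors, and that any two vertices at distance $D$ have different colors. Then $P$ is a union of $k$ sets of diameter less than $D$.
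\end{Lemma}
\begin{proof}
Let $m$ be the number of vertices, and let $V_1,\dots,V_k$ be the color classes. They are finite, so each of them has diameter less than $D$. In a convex combination of the vertices, some coefficient is at least $1/m$. Hence $P$ is the union of the sets $Q_s=\frac1m V_s+(1-\frac1m)P$ for $s\in[k]$. The diameter of $Q_s$ is at most $\frac1m\diam V_s+(1-\frac1m)D<D$.
\end{proof}

\begin{table}[ht]
\caption{The sup-norm and the tropical norm in dimension $n=N-1$}\label{tab:dictionary}
\small
\begin{tabular}{c|c|c|c}
Concept & Sup-norm & Tropical norm & Reference\\ \hline
hull of same diameter & box & polytrope $P(c_X)$ & Lem.~\ref{lem:hull}\\
label of a point & sign vector & peak set $U(x)$ & Def.~\ref{def:peaks}\\
ends of a diameter & distinct labels & incomparable labels & Prop.~\ref{prop:key}\\
$\eq=\bor$ & $2^n$ & $\beta_N$ & Thm.~\ref{thm:main}\\
extremal set & cube & hypersimplex ($n\geq3$) & Thm.~\ref{thm:main}
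\end{tabular}
\end{table}

\section{Contact preorders and the Borsuk number}\label{sec:peaks}

\begin{Definition}\label{def:peaks}
Let $c$ be an idempotent kernel and let $x\in P(c)$. The \emph{contact relation} of $x$ is defined on $[N]$ by
\[
i\succeq_x j\quad\Longleftrightarrow\quad x_i-x_j=c(i,j).
\]
The \emph{peak set} of $x$ is the set of its maximal elements,
\[
U(x)=\{i\in[N]\mid \text{for all } k\in[N],\ k\succeq_x i \text{ implies } i\succeq_x k\}.
\]
\end{Definition}

\begin{Lemma}\label{lem:contact}
Let $c$ be an idempotent kernel and let $y\in P(c)$.
\begin{enumerate}
\item\label{it:preorder} The relation $\succeq_y$ is reflexive and transitive. In particular, for every $i\in[N]$ there exists $k\in U(y)$ such that $k\succeq_y i$.
\item\label{it:strict} If $i\succeq_y j$ and $c(i,j)+c(j,i)>0$, then $j\not\succeq_y i$, so that $j\notin U(y)$.
\item\label{it:monotone} If $k\succeq_y i$, then $(y-x)_k\geq (y-x)_i$ for all $x\in P(c)$.
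\end{enumerate}
\end{Lemma}
\begin{proof}
\ref{it:preorder}. Reflexivity follows from $c(i,i)=0$. If $k\succeq_y i\succeq_y j$, then
\begin{equation}\label{eq:geodesic}
c(k,j)\geq y_k-y_j=c(k,i)+c(i,j)\geq c(k,j),
\end{equation}
whence $k\succeq_y j$. In a finite preorder, every element lies below a maximal one.

\ref{it:strict}. Adding the equalities that define $i\succeq_y j$ and $j\succeq_y i$ would give $c(i,j)+c(j,i)=0$.

\ref{it:monotone}. We have $y_k-y_i=c(k,i)\geq x_k-x_i$.
\end{proof}

\noindent\textbf{Examples of peak sets:}
\begin{enumerate}
\item If $c(i,j)=1$ for all $i\neq j$, then $P(c)$ is the unit ball. Its vertices are the points $\one_S$ with $\emptyset\neq S\neq[N]$, and $U(\one_S)=S$.
\item If $c(i,j)=1$ for $i<j$ and $c(i,j)=0$ for $i\geq j$, then $P(c)$ is the simplex $\{x_1\geq\dots\geq x_N\geq x_1-1\}$. Its vertices are the points $\one_{[k]}$ for $k\in[N]$. The contact relation of $\one_{[k]}$ is the total order $k,k-1,\dots,1,N,\dots,k+1$, read from the top down, so that $U(\one_{[k]})=\{k\}$.
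\end{enumerate}

\begin{Remark}[Absence of a center]\label{rmk:center}
The vertices of the simplex in the second example are at mutual distance $1$. Suppose that they lie in the ball of center $z$ and radius $r$. Considering $\one_{[k]}-z$, we get $1-z_k+z_{k+1}\leq r$ for $k<N$, and $z_1-z_N\leq r$ for $k=N$. The sum of these inequalities gives $r\geq 1-1/N$. The circumradius of an equilateral set can thus be almost equal to its diameter.
\end{Remark}

The next proposition is the main step of the paper.

\begin{Proposition}\label{prop:key}
Let $X\subset\TP^n$ be bounded, of diameter $D>0$, and let $c=c_X$. If $x,y\in P(c)$ satisfy $\|y-x\|=D$, then there exist
\[
i\in U(y)\setminus U(x)\qquad\text{and}\qquad j\in U(x)\setminus U(y)
\]
such that
\begin{equation}\label{eq:tight}
y_i-y_j=c(i,j),\qquad x_j-x_i=c(j,i),\qquad c(i,j)+c(j,i)=D .
\end{equation}
In particular, $U(x)$ and $U(y)$ are incomparable.
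\end{Proposition}
\begin{proof}
Let $A$ and $B$ be the sets of indices at which $y-x$ attains its maximum and its minimum, respectively. For all $i\in A$ and $j\in B$, we have by \eqref{eq:diam}
\[
D=(y_i-y_j)+(x_j-x_i)\leq c(i,j)+c(j,i)\leq D .
\]
Hence \eqref{eq:tight} holds for all these pairs, and so $i\succeq_y j$ and $j\succeq_x i$. Since $D>0$, Lemma~\ref{lem:contact}-\ref{it:strict} gives
\[
B\cap U(y)=\emptyset,\qquad A\cap U(x)=\emptyset .
\]
Now take $i_0\in A$. By Lemma~\ref{lem:contact}-\ref{it:preorder}, there exists $i\in U(y)$ with $i\succeq_y i_0$. By Lemma~\ref{lem:contact}-\ref{it:monotone}, $(y-x)_i\geq(y-x)_{i_0}$, so $i\in A$. The same argument, with $x$ and $y$ exchanged, provides $j\in U(x)\cap B$. These indices $i$ and $j$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}-\ref{it:value}]
If $S$ and $T$ are distinct subsets of the same size, then $\one_S-\one_T$ takes both values $1$ and $-1$, so its norm is $2$. The subsets of size $\lfloor N/2\rfloor$ therefore show that $\eq(\TP^n)\geq\beta_N$.

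By \eqref{eq:trivial}, it remains to prove that $\bor(\TP^n)\leq\beta_N$. Let $X$ be bounded, of diameter $D>0$. By Lemma~\ref{lem:hull}, it is contained in the polytope $P=P(c_X)$, which also has diameter $D$. Fix a partition into $\beta_N$ chains as in Proposition~\ref{prop:sperner}-\ref{it:chains}, and color each vertex $x$ of $P$ by the chain that contains $U(x)$. By Proposition~\ref{prop:key}, two vertices at distance $D$ have different colors. By Lemma~\ref{lem:coloring}, $P$ is a union of $\beta_N$ sets of diameter less than $D$, and hence so is $X$.
\end{proof}

\section{Rigidity of the largest equilateral sets}\label{sec:rigidity}

When the labels fill a whole layer of the Boolean lattice, the equalities \eqref{eq:tight} are numerous enough to determine the kernel, and to force the existence of a center.

\begin{proof}[Proof of Theorem~\ref{thm:main}-\ref{it:extremal}]
We saw above that the sets of the statement are equilateral, and they have $\beta_N$ points. Conversely, let $N\geq4$, let $X$ be an equilateral set with $\beta_N$ points and diameter $D$, and let $c=c_X$. By Proposition~\ref{prop:key}, the map $U$ is injective on $X$ and its image is an antichain. By Proposition~\ref{prop:sperner}-\ref{it:sperner}, this image is the family of all subsets of size $k$, for some $k\in\{\lfloor N/2\rfloor,\lceil N/2\rceil\}$. Note that $2\leq k\leq N-2$. We denote by $x^S$ the point of $X$ whose peak set is $S$.

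Let $|S|=k$, $j\in S$ and $i\notin S$, and set $T=(S\setminus\{j\})\cup\{i\}$. The two indices given by Proposition~\ref{prop:key} for $x=x^S$ and $y=x^T$ can only be $i$ and $j$. Therefore
\begin{equation}\label{eq:layer}
x^S_j-x^S_i=c(j,i)\quad\text{and}\quad c(i,j)+c(j,i)=D\qquad\text{for all } j\in S,\ i\notin S .
\end{equation}
Every pair of distinct indices occurs in \eqref{eq:layer} for some $S$. Hence $a(p,q):=c(p,q)-D/2$ satisfies $a(q,p)=-a(p,q)$ for $p\neq q$. For distinct $p,q,r$, set
\[
\kappa(p,q,r)=a(p,q)+a(q,r)+a(r,p).
\]
This function changes sign when two of its arguments are exchanged. We show that it vanishes.

Given distinct $p,q,r$, choose a fourth index $s$, and a set $S$ of size $k$ that contains $p,q$ and avoids $r,s$. By \eqref{eq:layer},
\[
a(p,r)-a(q,r)=x^S_p-x^S_q=a(p,s)-a(q,s),
\]
so $\kappa(p,q,r)=\kappa(p,q,s)$. Since $\kappa$ is alternating, its value is likewise unchanged when any one of its three arguments is replaced by an index outside the triple. It follows that
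\[
\kappa(p,q,r)=\kappa(p,q,s)=\kappa(r,q,s)=\kappa(r,q,p)=-\kappa(p,q,r),
\]
whence $\kappa=0$.

Set $z_N=0$ and $z_p=a(p,N)$ for $p<N$. As $\kappa=0$, we have $a(p,q)=z_p-z_q$ for all $p\neq q$. Then \eqref{eq:layer} reads $(x^S-z)_j-(x^S-z)_i=D/2$ for all $j\in S$ and $i\notin S$. This means that $x^S=z+\frac D2\one_S$ in $\TP^n$.
\end{proof}

\begin{Remark}[The plane]
The assumption $n\geq3$ is needed. For $0<t<1$, the three cyclic shifts of $(0,t,1)$ form an equilateral set in $\TP^2$. The difference of two of them is $(-1,t,1-t)$, whose entries are not in arithmetic progression in any order. So this set is not of the form given in Theorem~\ref{thm:main}-\ref{it:extremal}.
\end{Remark}

\section{Weighted norms: the Boltyanski--Gohberg bound from elimination orderings}\label{sec:weighted}

The bound $\beta_N$ does not hold for all the norms $\|\cdot\|_w$. Indeed, if the pairs of finite weight form a tree, then $\|\cdot\|_w$ is isometric to the sup-norm of $\R^n$. Contact preorders nevertheless give the conjectured bound $2^n$ under the following condition, which is the perfect elimination property of \citet{laurenttanigawa}, written for dissimilarities.

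\begin{Definition}\label{def:chordal}
A weight $w$ is \emph{chordal} if, after renumbering the indices,
\begin{equation}\label{eq:peo}
w(j,k)\leq\max\big(w(i,j),w(i,k)\big)\qquad\text{for all $i$ and all distinct } j,k<i .
\end{equation}
\end{Definition}

\begin{Theorem}\label{thm:chordal}
If $w$ is chordal, then the Borsuk number of $(\TP^n,\|\cdot\|_w)$ is at most $2^n$.
\end{Theorem}
\begin{proof}
We number the indices as in \eqref{eq:peo}. Let $X$ be bounded, of positive diameter. After scaling, we can assume that $\diam_w X=1$. Set $c=c_X$ and $P=P(c)$. By Lemma~\ref{lem:hull}, $\diam_w P=1$ and $c(i,j)+c(j,i)\leq w(i,j)$ for all $i\neq j$.

For $x,y\in P$, call an ordered pair $(i,j)$ of distinct indices a \emph{witness} of $(y,x)$ if $(y-x)_i-(y-x)_j=w(i,j)$. In this case
\[
w(i,j)=(y_i-y_j)+(x_j-x_i)\leq c(i,j)+c(j,i)\leq w(i,j),
\]
so $i\succeq_y j$. A witness exists exactly when $\|y-x\|_w=1$. We then define the \emph{rank} of $(y,x)$ as the least value of $\max(i,j)$ over its witnesses. Since $(i,j)$ is a witness of $(y,x)$ if and only if $(j,i)$ is a witness of $(x,y)$, the rank is symmetric in $x$ and $y$.

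Let $i\in\{2,\dots,N\}$. We say that $y\in P$ is \emph{high at $i$} if some pair $(y,x)$ of rank $i$ has a witness $(i,j)$ with $j<i$. We say that $y$ is \emph{low at $i$} if some pair $(y,x')$ of rank $i$ has a witness $(k,i)$ with $k<i$.

A point cannot be both high and low at $i$. Otherwise, with the above notation, $k\succeq_y i\succeq_y j$, and Lemma~\ref{lem:contact}-\ref{it:monotone} gives
\begin{align*}
(y-x)_k-(y-x)_j&\geq (y-x)_i-(y-x)_j=w(i,j),\\
(y-x')_k-(y-x')_j&\geq (y-x')_k-(y-x')_i=w(i,k).
\end{align*}
The weights are positive, so $k\neq j$. As $j,k<i$ and both pairs have rank $i$, $(k,j)$ is a witness of neither of them. The two left-hand sides are thus strictly smaller than $w(j,k)$, which contradicts \eqref{eq:peo}.

Color each vertex of $P$ by the set of indices in $\{2,\dots,N\}$ at which it is high. This uses at most $2^n$ colors. If two vertices are at distance $1$ and their rank is $i$, then one of them is high at $i$ and the other one is low at $i$, so their colors differ. We conclude by Lemma~\ref{lem:coloring}.
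\end{proof}

\noindent\textbf{Examples of chordal weights:}
\begin{enumerate}
\item Let $G$ be a connected chordal graph on $[N]$, with $w=1$ on its edges and $w=+\infty$ elsewhere. Then $\|x\|_w$ is the Lipschitz constant of $x$ on $G$. The vertices can be numbered so that the smaller neighbors of each vertex form a clique \citep{fulkersongross}, which is \eqref{eq:peo}. Trees show that Theorem~\ref{thm:chordal} is sharp.
\item An ultrametric satisfies \eqref{eq:peo} for every numbering.
\item Let $w(i,j)=r_i+r_j$ with $0<r_1\leq\dots\leq r_N$. The unit ball is the image in $\TP^n$ of the box $\prod_i[-r_i,r_i]$. Up to a linear isomorphism, one obtains in this way every centered zonotope of dimension $n$ with $n+1$ generators, any $n$ of which are linearly independent.
\end{enumerate}

\section{Applications}\label{sec:applications}

\subsection{Ranges of tropical kernels and Hilbert geometries}

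The number of coordinates in Theorem~\ref{thm:main} can be replaced by a number of tropical generators. Given a nonempty set $Z$, possibly infinite, and a map $b:Z\times[N]\to\R$, consider the functions
\[
a^\flat(z)=\max_{i\in[N]}\big(b(z,i)-a_i\big),\qquad a\in\R^N .
\]
Let $\cG_b$ be the set of these functions modulo constants, equipped with the distance $\sup_Z(f-g)-\inf_Z(f-g)$. For instance, the convex piecewise affine functions whose slopes belong to a given set of $N$ vectors form such a space.

\begin{Corollary}\label{cor:range}
We have $\eq(\cG_b)\leq\bor(\cG_b)\leq\beta_N$.
\end{Corollary}
\begin{proof}
We use the standard fact that a Fenchel--Moreau conjugation is inverted on its range by the transposed conjugation \citep[see][]{cgq,aubingaubert}. For $f=a^\flat$, set $f^\sharp_i=\sup_{z\in Z}(b(z,i)-f(z))$. Then $f^\sharp\in\R^N$ and $f^\sharp\leq a$, so that $(f^\sharp)^\flat\geq f$. The reverse inequality follows from the definition of $f^\sharp$. Hence $(f^\sharp)^\flat=f$.

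Each of the maps $\flat$ and $\sharp$ reverses the order, and turns the addition of a constant into its subtraction. So neither of them increases the oscillation of a difference. It follows that $\sharp$ induces an isometric embedding of $\cG_b$ into $\TP^n$, and Theorem~\ref{thm:main}-\ref{it:value} applies.
\end{proof}

Consider next the interior $\Omega=\{p\mid \ell_i(p)>0 \text{ for all } i\in[N]\}$ of a full-dimensional polytope with $N$ facets, where the $\ell_i$ are affine functions. Up to a conventional factor, its Hilbert metric is
\[
d_\Omega(p,q)=\max_{i,j\in[N]}\log\frac{\ell_i(p)\,\ell_j(q)}{\ell_i(q)\,\ell_j(p)} ,
\]
see \citet[Chapter~2]{lemmensnussbaum}.

\begin{Corollary}\label{cor:hilbert}
The equilateral dimension and the Borsuk number of $(\Omega,d_\Omega)$ are at most $\beta_N$. Both are equal to $\beta_N$ when $\Omega$ is a simplex.
\end{Corollary}
\begin{proof}
The map $p\mapsto(\log\ell_i(p))_{i\in[N]}$ is an isometric embedding of $\Omega$ into $\TP^n$. For a simplex, we can take the barycentric coordinates as the $\ell_i$, and the map is then onto.
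\end{proof}

\subsection{Illumination of polytropes}

A direction $u$ \emph{illuminates} a boundary point $x$ of a convex body if $x+tu$ is an interior point for all small $t>0$. The Hadwiger--Boltyanski conjecture states that $2^n$ directions suffice to illuminate the whole boundary of any convex body of dimension $n$ \citep[see][]{bezdekkhan}.

Let $c$ be an idempotent kernel such that $c(i,j)+c(j,i)>0$ for all $i\neq j$. The average of the columns $c(\cdot,k)$ is then an interior point of $P(c)$, so $P(c)$ is a convex body. A direction $u$ illuminates a boundary point $x$ of $P(c)$ exactly when
\begin{equation}\label{eq:illum}
u_i<u_j\qquad\text{for all } i\neq j \text{ such that } i\succeq_x j .
\end{equation}
For three distinct indices, we say that $i$ is \emph{between} $k$ and $j$ if $c(k,j)=c(k,i)+c(i,j)$. Generically no index is between two others, since this can be ensured by adding any $\varepsilon>0$ to the off-diagonal entries of $c$.

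\begin{Proposition}\label{prop:illumination}
Let $c$ be as above.
\begin{enumerate}
\item\label{it:generic} If no index is between two others, then $\beta_N$ directions illuminate $P(c)$. This number is needed for the tropical unit ball.
\item\label{it:peel} If, for some numbering, no index is between two smaller ones, then $2^n$ directions illuminate $P(c)$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Suppose that $k\succeq_x i\succeq_x j$ with $k\neq i$ and $i\neq j$. Then $k\neq j$ by Lemma~\ref{lem:contact}-\ref{it:strict}, and $i$ is between $k$ and $j$ by \eqref{eq:geodesic}. We use this observation in both cases.

\ref{it:generic}. To each chain $\cC$ of a partition given by Proposition~\ref{prop:sperner}-\ref{it:chains}, associate the direction $u=-\sum_{S\in\cC}\one_S$. Let $x$ be a boundary point with $U(x)\in\cC$, and let $i\succeq_x j$ with $i\neq j$. Then $j\notin U(x)$ by Lemma~\ref{lem:contact}-\ref{it:strict}, and $i\in U(x)$ by the observation. A member of $\cC$ that contains $j$ must contain $U(x)$, and hence $i$. Moreover, $U(x)$ itself contains $i$ but not $j$. So $u_i<u_j$, and \eqref{eq:illum} holds.

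For the unit ball, let $S$ and $T$ be distinct subsets of size $\lfloor N/2\rfloor$, and take $i\in S\setminus T$ and $j\in T\setminus S$. Condition \eqref{eq:illum} requires $u_i<u_j$ at $\one_S$ and $u_j<u_i$ at $\one_T$. These $\beta_N$ vertices therefore need distinct directions.

\ref{it:peel}. Given a boundary point $x$, set $u_i=-2^i$ if $i\succeq_x j$ for some $j<i$, and $u_i=2^i$ otherwise. As $u_1=2$, at most $2^n$ vectors arise in this way. If $i\succeq_x j$ with $j<i$, then $u_i=-2^i<u_j$. If $k\succeq_x i$ with $k<i$, then the observation excludes $i\succeq_x j$ for every $j<i$, so $u_i=2^i>u_k$. Hence \eqref{eq:illum} holds.
\end{proof}

The assumption of \ref{it:peel} is satisfied by the distance matrix of any $N$ distinct points in a strictly convex normed space. Indeed, one can give the last number to an extreme point of their convex hull and continue with the remaining points. In this case $P(c)$ is the unit ball of the Lipschitz functions on these points, modulo constants. The assumption fails for the path metric of a cycle of length at least four, and our argument does not settle the illumination conjecture for all polytropes.

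\end{document}
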